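\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\s}{\sigma}
\DeclareMathOperator{\tr}{tr}

\title{The Dirichlet problem with prescribed density via two subsolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of L.~Xiao. On a bounded,
smooth, strictly convex domain in $\R^n$, $n\ge3$, punctured at a point $z$,
the equation $\s_{n-1}(D^2u)=0$ has a smooth admissible solution with given
smooth boundary values and any sufficiently large density at $z$. The
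derivatives of order $m$ of $u-u(z)$ are $O(|x-z|^{\frac{n-2}{n-1}-m})$.
The proof rests on the fact that $|x-z|^2\Delta u$ and
$|(D^2u)^{-1}|^{(n-2)/n}$ are subsolutions of the linearized equation. Both
scale like $u-u(z)$, so the maximum principle gives uniform ellipticity all
the way to the singularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Dirichlet problem with prescribed density (DPPD) for
the homogeneous $(n-1)$-Hessian equation. Throughout, $\Omega\subset\R^n$,
$n\ge 3$, is a bounded smooth domain which is strictly convex, meaning, as in
\cite{X}, that the principal curvatures of $\p\Omega$ are positive.

For a symmetric matrix $A$, let $\s_k(A)$ be the $k$-th elementary symmetric
function of its eigenvalues, and let
$\Gamma_k=\{A:\s_1(A)>0,\dots,\s_k(A)>0\}$. We write
\[
F=\frac{\s_{n-1}}{\s_{n-2}},\qquad F^{ij}=\frac{\p F}{\p a_{ij}},\qquad
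\al=\frac{n-2}{n-1}.
\]

\begin{definition}
A $C^2$ function $u$ is \emph{admissible} if at every point
$D^2u\in\bar\Gamma_{n-1}$ and $(F^{ij}(D^2u))$ is positive definite.
\end{definition}

\begin{definition}
The \emph{density} of $u$ at $z$ is
\[
\Theta(u,z)=\lim_{\rho\to0}\ \sup_{0<|x-z|<\rho}\frac{u(x)-u(z)}{|x-z|^\al}.
\]
\end{definition}

We give a new proof of the two main results of Xiao \cite{X}.

\begin{theorem}\label{main}
Given $z\in\Omega$ and $\varphi\in C^\infty(\p\Omega)$, there is
$c_1=c_1(\Omega,z,n,\varphi)>0$ such that for every $c\ge c_1$ the problem
\begin{equation}\label{DPPD}
\left\{\begin{aligned}
F(D^2u)&=0&&\text{in }\bar\Omega\setminus\{z\},\\
u&=\varphi&&\text{on }\p\Omega,\\
\Theta(u,z)&=c
\end{aligned}\right.
\end{equation}
has an admissible solution
$u\in C^\infty(\bar\Omega\setminus\{z\})\cap C^0(\bar\Omega)$. For each
integer $m\ge0$ there is $C_m=C_m(m,\Omega,z,n,\varphi)$ with
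\begin{equation}\label{mainest}
|D^m(u-u(z))|\le C_m\,c\,|x-z|^{\al-m}\quad\text{in }\bar\Omega\setminus\{z\}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
The same statement holds for the equation $\s_{n-1}(D^2u)=0$.
\end{corollary}

The term $u(z)$ in \eqref{mainest} matters only for $m=0$. It is not displayed
in \cite{X}, where the estimate is proved under the normalization $u(z)=0$. In
general it is needed, since $\varphi=0$ and $u(z)=0$ would force $u\equiv0$.

\subsection{Related work}
Theorem \ref{main} is a real counterpart of Lempert's theorem \cite{Lem} on
the complex Monge--Amp\`ere equation. Weak solutions with point singularities
were studied by Trudinger--Wang \cite{TW}, Labutin \cite{Lab} and
Harvey--Lawson \cite{HL}. Weighted $C^{1,1}$ estimates for the homogeneous
$k$-Hessian equation in a punctured domain are due to Gao--Ma--Zhang
\cite{GMZ}.

After \cite{X}, Zhang--Zhang--Zhu \cite{ZZZ} and Zhang--Zhou \cite{ZZ} proved
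smoothness for $\s_k(D^2u)=0$, $1\le k<n$, in strictly convex rings with a
constant value on each boundary component. Zhang--Zhou also proved that the
Green function is smooth away from its pole, which covers the smoothness in
Theorem \ref{main} when $\varphi$ is constant. Both papers apply the continuity
method directly to the homogeneous equation, and so do we. Both also use the
fact that the inverse Hessian satisfies $\s_{n-k}=0$. To retain ellipticity,
\cite{ZZZ} rewrites the equation for the support functions of the level sets
and bounds their radii of curvature. In \cite{ZZ} a maximum principle for the
inverse Hessian is derived by differentiating the equation twice.

\subsection{Comments on the proof}
Let $z=0$ and $u(0)=0$. The difficulty is to show that every eigenvalue of
$D^2u$ has size $|x|^{\al-2}$. In \cite{X} the equation is first given a
positive right-hand side. The lower bound then comes from a long third order
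computation for the smallest positive eigenvalue, with a separate treatment of
multiple eigenvalues \cite[Sections 6--7]{X}. The upper bound comes from an
interior gradient estimate and a Pogorelov type estimate
\cite[Sections 5 and 8]{X}.

We replace all of this by three facts about the linearized operator $L$:
\begin{equation}\label{three}
Lu=0,\qquad L\big(|x|^2\Delta u\big)\ge0,\qquad
L\Big(|(D^2u)^{-1}|^{\frac{n-2}{n}}\Big)\ge0 .
\end{equation}
For the model solution $|x|^\al$, the three functions are constant multiples of
one another. Comparing the last two with the first therefore reduces both
Hessian bounds, with their sharp weights, to the boundary. We never
differentiate an eigenvalue or compute a second derivative of $F$. We also use
no cutoff functions and no geometry of level sets, and nonconstant boundary
values cost almost nothing.

Each inequality in \eqref{three} takes a few lines, and each comes from a known
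idea. The first is a sum of second variations of $u$ under rotations and
dilations. Such variations were used for complex Hessian equations by
Gao--Ma--Yu--Zhang \cite{GMYZ}; see also B\l ocki \cite{Bl} and \cite{ZZZ}.
For the second, the Legendre transform of $u$ is harmonic and $L$ becomes the
Laplacian. The inequality is then the subharmonicity of a power of the Hessian
of a harmonic function, due to Calder\'on--Zygmund \cite{CZ} after
Stein--Weiss \cite{SW}. We prove it by the computation of Schoen--Simon--Yau
\cite{SSY}. What this paper adds is the observation that these two quantities
have exactly the homogeneity of $u$ and together settle the problem.

At the boundary we differentiate along rigid motions, as in
Caffarelli--Nirenberg--Spruck \cite{CNS}. From \cite{X} we keep the reduction
to nearly constant boundary values, the deformation from a ball, a barrier
built from the gauge of the domain, and the comparison of densities.

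\subsection{Outline}
Section \ref{prelim} recalls two standard results and proves \eqref{three}.
Section \ref{approx} sets up a problem on rings, which is solved in Section
\ref{solv}. The inner boundary shrinks to a point in Section \ref{limit}, and
the density is adjusted in Section \ref{density}.

\section{Notation and preliminaries}\label{prelim}

We write $r=|x|$, $B_\rho=\{r<\rho\}$ and $|A|^2=\tr(A^TA)$. Apart from linear
elliptic theory, we quote two results. The first is that $F$ is concave on the
convex cone $\Gamma_{n-2}$; see \cite[Section 2]{HS}, and
\cite[Section 3]{CNS} for the passage from eigenvalues to matrices. The second
is the Evans--Krylov estimate, followed by the Schauder estimates; see
\cite[Theorems 17.14 and 17.26, and Chapter 6]{GT}.

\begin{theorem}\label{EK}
Let $\mathcal K\subset\Gamma_{n-2}$ be a compact set on which $(F^{ij})$ is
positive definite, and let $U$ be a bounded smooth domain. Suppose that
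$u\in C^\infty(\bar U)$ satisfies $F(D^2u)=0$, $D^2u\in\mathcal K$ and
$\|u\|_{C^1}\le K$. Then for $U'\Subset U$ the norm $\|u\|_{C^m(U')}$ is
bounded in terms of $m,\mathcal K,K,U,U'$. The norm $\|u\|_{C^m(\bar U)}$ is
bounded in terms of $m,\mathcal K,K,U$ and finitely many derivatives of
$u|_{\p U}$, uniformly for $U$ in a compact smooth family of domains.
\end{theorem}

Let $\M$ be the set of symmetric matrices $A$ that have $n-1$ positive
eigenvalues and one negative eigenvalue and satisfy $\tr A^{-1}=0$. For every
$K$, the set $\{A\in\M:|A|+|A^{-1}|\le K\}$ is compact.

\begin{lemma}\label{algebra}
Let $A,B\in\M$. Then $A\in\Gamma_{n-2}\cap\bar\Gamma_{n-1}$, $F(A)=0$, and
$(F^{ij}(A))$ is a positive multiple of $A^{-2}$. Moreover,
\[
|A|\le\tr A,\qquad \tr(A^{-2}B)\ge0 .
\]
\end{lemma}

\begin{proof}
For invertible matrices $\s_{n-1}(A)=\det A\,\tr A^{-1}$. So at $A\in\M$ the
function $\s_{n-1}$ vanishes and has gradient $|\det A|A^{-2}$. The polynomial
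$\det(A+tI)$ has $n-1$ negative roots. By Rolle's theorem its derivative is
\[
\s_{n-1}(A+tI)=\sum_{k=0}^{n-1}(n-k)\s_k(A)t^{n-1-k}
=nt\prod_{j=1}^{n-2}(t+\mu_j),\qquad\mu_j>0 .
\]
Hence $A\in\Gamma_{n-2}$, and $A+tI\in\Gamma_{n-1}$ for small $t>0$. This proves
the first assertions. Next, $\tr A>0$ and $(\tr A)^2-|A|^2=2\s_2(A)\ge0$.
Finally, concavity and $F(A)=F(B)$ give $\tr(A^{-2}(B-A))\ge0$, which is the
last inequality.
\end{proof}

We call a smooth function $u$ a \emph{nondegenerate solution} if $D^2u\in\M$ at
every point. Such a function is admissible and subharmonic, and it solves
$F(D^2u)=\s_{n-1}(D^2u)=0$. We associate with it the elliptic operator
\[
Lw=\tr\big((D^2u)^{-2}D^2w\big).
\]
This operator annihilates $u$ and all affine functions. By Lemma \ref{algebra},
\begin{equation}\label{compare}
Lw\ge0\quad\text{for every nondegenerate solution }w .
\end{equation}
In particular $L(w-u)\ge0$, so nondegenerate solutions obey the comparison
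principle.

We shall use the vector fields $E=x\cdot D$ and $R_{ij}=x_iD_j-x_jD_i$, which
satisfy
\begin{equation}\label{polar}
r^2|Dw|^2=(Ew)^2+\sum_{i<j}(R_{ij}w)^2,\qquad
r^2\Delta=E^2+(n-2)E+\sum_{i<j}R_{ij}^2 .
\end{equation}

\begin{lemma}\label{sub1}
Let $u$ be a nondegenerate solution, and let $X=(Sx+b)\cdot D$, where
$b\in\R^n$ and $S$ is skew-symmetric or $S=I$. Then $L(Xu)=0$ and
$L(X^2u)\ge0$. Consequently $L(r^2\Delta u)\ge0$.
\end{lemma}

\begin{proof}
The flow $\Phi_t$ of $X$ consists of similarities, so $u\circ\Phi_t$ is a
nondegenerate solution. At a fixed interior point, the function
$t\mapsto L(u\circ\Phi_t)$ is nonnegative by \eqref{compare} and vanishes at
$t=0$. Its first two derivatives at $t=0$ are $L(Xu)$ and $L(X^2u)$. The last
assertion follows from \eqref{polar}.
\end{proof}

\begin{lemma}\label{sub2}
If $u$ is a nondegenerate solution, then
$L\big(|(D^2u)^{-1}|^{\frac{n-2}{n}}\big)\ge0$.
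\end{lemma}

\begin{proof}
Since $D^2u$ is invertible, we may use $y=Du(x)$ as local coordinates. In this
proof $\nabla$, $\Delta$ and subscripts on $v$ refer to $y$. The Legendre
transform $v(y)=x\cdot y-u(x)$ satisfies $\nabla v=x$ and
$H:=\nabla^2v=(D^2u)^{-1}$. Thus $\Delta v=0$, and for any function $w$ the
chain rule gives
\[
\Delta w=\sum_{i,j,k}v_{ik}v_{jk}D_{ij}w+\sum_i(\Delta v_i)D_iw=Lw .
\]

Fix a point, rotate so that $H$ is diagonal there, and put
$a=\sum_kv_{kkk}^2$ and $b=\sum_k\sum_{i\ne k}v_{iik}^2$. We have
$v_{kkk}=-\sum_{i\ne k}v_{iik}$ and $|H|\nabla_k|H|=\sum_iv_{ii}v_{iik}$. By the
Cauchy--Schwarz inequality, $a\le(n-1)b$ and
$\big|\nabla|H|\big|^2\le a+b\le nb$. The entries of $H$ are harmonic, so
\[
|H|\Delta|H|=\sum_{i,j,k}v_{ijk}^2-\big|\nabla|H|\big|^2
\ge(a+3b)-(a+b)\ge\frac2n\big|\nabla|H|\big|^2 .
\]
This is the inequality $\Delta|H|^{1-2/n}\ge0$.
\end{proof}

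\section{The approximate problem}\label{approx}

\subsection{The Riesz kernel}
The eigenvalues of $D^2r^\al$ are $\al r^{\al-2}(1,\dots,1,-\frac1{n-1})$. Hence
$ar^\al+b$ is a nondegenerate solution in $\R^n\setminus\{0\}$ for all $a>0$
and $b\in\R$.

\subsection{A family of rings}
A translation and a dilation multiply all densities by a fixed constant, so we
may assume that $z=0$ and $\bar B_2\subset\Omega$. Extend $\varphi$ smoothly to
$\bar\Omega$. For small $s>0$ we shall first solve
\begin{equation}\label{punctured}
D^2u\in\M\ \text{ in }\bar\Omega\setminus\{0\},\qquad
u=1+s\varphi\ \text{ on }\p\Omega,\qquad u(0)=0 .
\end{equation}

Let $g$ be the gauge of $\Omega$, that is, the positively $1$-homogeneous
function with $\Omega=\{g<1\}$. Strict convexity says that, for $x\neq0$,
$D^2g(x)$ is nonnegative with kernel $\R x$. The functions
$g_t=(1-t)r/2+tg$, $0\le t\le1$, inherit this property. So the sets
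$\Omega_t=\{g_t<1\}$ form a compact smooth family of strictly convex domains,
and $B_2=\Omega_0\subset\Omega_t\subset\Omega_1=\Omega$. Put
\[
U=U_t=\Omega_t\setminus\bar B_\e,\qquad \psi=1+ts\varphi .
\]
The approximate problem is
\begin{equation}\label{ring}
D^2u\in\M\ \text{ in }\bar U,\qquad u=\psi\ \text{ on }\p\Omega_t,\qquad
u=0\ \text{ on }\p B_\e .
\end{equation}
From now on $C\ge1$ denotes constants that depend only on $\Omega$, $n$ and
$\varphi$, and $C_m$ may also depend on $m$. None of them depends on $t$, $s$
or $\e$.

\section{Solvability of the approximate problem}\label{solv}

\begin{theorem}\label{ringthm}
There are $s_0,\e_0\in(0,\frac12]$, depending only on $\Omega$, $n$ and
$\varphi$, such that for $0\le t\le1$, $0<s\le s_0$ and $0<\e\le\e_0$, problem
\eqref{ring} has a solution $u\in C^\infty(\bar U)$. It satisfies
\begin{gather}
C^{-1}r^\al\le u+\e^\al\le Cr^\al,\label{c0}\\
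|Du|\le Cr^{\al-1},\label{c1}\\
|D^2u|\le Cr^{\al-2},\qquad |(D^2u)^{-1}|\le Cr^{2-\al}.\label{c2}
\end{gather}
\end{theorem}

We first prove the estimates for an arbitrary solution $u\in C^\infty(\bar U)$
of \eqref{ring}. We require $s_0\max|\varphi|\le\frac12$, so that
$\frac12\le\psi\le\frac32$. The only other restrictions on $s_0$ and $\e_0$ are
made in Lemma \ref{tangential}. The outer unit normal of $\p\Omega_t$ is
denoted by $\nu$.

\subsection{$C^0$-estimates}
On $\p\Omega_t$, both $u$ and $r^\al-\e^\al$ lie between two positive constants.
On $\p B_\e$ both vanish. By comparison,
\begin{equation}\label{barrier}
C^{-1}(r^\al-\e^\al)\le u\le C(r^\al-\e^\al)\quad\text{in }\bar U,
\end{equation}
which gives \eqref{c0}. All our global estimates come from the following
consequence.

\begin{lemma}\label{mp}
Let $w\in C^2(\bar U)$ and $K\ge0$. If $Lw\ge0$ in $U$ and $w\le Kr^\al$ on
$\p U$, then $w\le CKr^\al$ in $U$.
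\end{lemma}

\begin{proof}
By \eqref{c0}, $w\le CK(u+\e^\al)$ on $\p U$. Since $L(u+\e^\al)=0$, the same
holds in $U$. Now use \eqref{c0} again.
\end{proof}

\subsection{$C^1$-estimates}
On the outer boundary, affine functions serve as barriers.

\begin{lemma}\label{affine}
Let $x_0\in\p\Omega_t$ and $\|f\|_{C^2(\bar\Omega)}\le K$. Suppose that
$w\in C^2(\bar U)$ satisfies $Lw=0$ in $U$, $|w|\le K$ on $\p B_1$, and
$|w-f|\le K|x-x_0|^2$ on $\p\Omega_t$. Then $|Dw(x_0)|\le CK$.
\end{lemma}

\begin{proof}
By strict convexity, $\ell(x):=\nu(x_0)\cdot(x_0-x)\ge C^{-1}|x-x_0|^2$ on
$\bar\Omega_t$. Let $p$ be the first order Taylor polynomial of $f$ at $x_0$.
Then $|w-p|\le CK\ell$ on $\p\Omega_t\cup\p B_1$. As $Lp=L\ell=0$, this
inequality holds in $\Omega_t\setminus B_1$. Both sides vanish at $x_0$, so
$|D(w-p)(x_0)|\le CK$.
\end{proof}

Taking $w=u$ and $f=\psi$, we get $|Du|\le C$ on $\p\Omega_t$. By
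\eqref{barrier},
\begin{equation}\label{inner}
C^{-1}\e^{\al-1}\le u_r=|Du|\le C\e^{\al-1}\quad\text{on }\p B_\e .
\end{equation}
Thus $r|Du|\le Cr^\al$ on $\p U$. By Lemma \ref{sub1} we may apply Lemma
\ref{mp} to $\pm Eu$ and $\pm R_{ij}u$, and \eqref{polar} gives \eqref{c1}.

\subsection{$C^2$-estimates}

\begin{lemma}\label{tangential}
If $s_0$ and $\e_0$ are small, then for every $x_0\in\p U$ and every unit vector
$\tau$ tangent to $\p U$ at $x_0$,
\[
u_{\tau\tau}\ge C^{-1}r^{\al-2}\quad\text{and}\quad
|D^2u\,\tau|\le Cr^{\al-2}\quad\text{at }x_0 .
\]
\end{lemma}

\begin{proof}
For $X=(Sx+b)\cdot D$ we have
\begin{equation}\label{DX}
D(Xu)=D^2u\,(Sx+b)+S^TDu .
\end{equation}

\textbf{Step 1.} \emph{The inner boundary.} Here $u_{\tau\tau}=u_r/\e$, so the
lower bound follows from \eqref{inner}. Rotate so that $x_0=\e e_1$ and
$\tau=e_2$. The function $R_{12}u$ vanishes on $\p B_\e$ and is bounded by $C$
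on $\p\Omega_t$, where $u\ge\frac12$. Since $L(R_{12}u)=Lu=0$, we get
$|R_{12}u|\le Cu$ in $U$. Both sides vanish at $x_0$, so
$|D(R_{12}u)(x_0)|\le C\e^{\al-1}$. By \eqref{DX},
$\e|D^2u(x_0)\tau|\le C\e^{\al-1}$.

\textbf{Step 2.} \emph{The upper bound on $\p\Omega_t$.} By linearity we may
assume that $\tau$ is a principal direction, with curvature $\kappa$. Put
$\nu_0=\nu(x_0)$, $h=x-x_0$ and
\[
\xi(x)=\tau+\kappa\big[(h\cdot\nu_0)\tau-(h\cdot\tau)\nu_0\big],\qquad
X=\xi\cdot D .
\]
The linear part of $\xi$ is skew-symmetric, so $L(Xu)=0$. On $\p\Omega_t$,
\[
\tau\cdot\nu=\kappa\,h\cdot\tau+O(|h|^2),\qquad h\cdot\nu_0=O(|h|^2),\qquad
\nu_0\cdot\nu=1+O(|h|^2),
\]
and therefore $|\xi\cdot\nu|\le C|h|^2$. On $\p\Omega_t$ the vector $D(u-\psi)$
is normal and bounded, so $|Xu-X\psi|\le C|h|^2$ there. Also $|Xu|\le C$ on
$\p B_1$ by \eqref{c1}. Lemma \ref{affine} gives $|D(Xu)(x_0)|\le C$, and then
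$|D^2u(x_0)\tau|\le C$ by \eqref{DX}.

\textbf{Step 3.} \emph{The lower bound on $\p\Omega_t$.} By \eqref{c0},
$u\le Cg_t^\al$. Fix $\beta\in(0,\frac12]$ with $C\beta^\al\le\frac14$, and let
$\e_0=\beta$. Since $g_t\le r/2$, the region $V=\{\beta<g_t<1\}$ lies in $U$.
The functions $|Dg_t|>0$ and $g_t\Delta g_t$ are homogeneous of degree zero. So
we can fix $N$, independent of $t$, such that
\[
\Delta g_t^{-N}=Ng_t^{-N-2}\big[(N+1)|Dg_t|^2-g_t\Delta g_t\big]\ge1
\quad\text{in }V .
\]
Let $\delta=\beta^N/4$ and $w=u-\psi+\delta(g_t^{-N}-1)$. If
$s_0\max|\Delta\varphi|\le\delta$, then $w$ is subharmonic in $V$. It is
nonpositive on $\{g_t=\beta\}$ and vanishes on $\p\Omega_t$. Hence $w_\nu\ge0$
on $\p\Omega_t$, that is,
\[
(u-\psi)_\nu\ge\delta N|Dg_t|\ge C^{-1}.
\]
Let $\mathrm{II}$ be the second fundamental form of $\p\Omega_t$. Since $u-\psi$
vanishes on $\p\Omega_t$,
\[
u_{\tau\tau}=(u-\psi)_\nu\,\mathrm{II}(\tau,\tau)+ts\varphi_{\tau\tau}
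\ge C^{-1}-s_0\max|D^2\varphi| .
\]
Decreasing $s_0$ finishes the proof.
\end{proof}

The equation now controls the whole Hessian and its inverse on $\p U$. At a
point of $\p U$ take an orthonormal frame whose last vector is normal, and write
\[
A=r^{2-\al}D^2u=\begin{pmatrix}P&b\\ b^T&a\end{pmatrix}\in\M .
\]
By Lemma \ref{tangential}, $C^{-1}I\le P\le CI$ and $|b|\le C$. With
$d=a-b^TP^{-1}b=\det A/\det P\neq0$, we have
\[
A^{-1}=\begin{pmatrix}P^{-1}&0\\0&0\end{pmatrix}+\frac{\eta\eta^T}{d},
\qquad \eta=\begin{pmatrix}-P^{-1}b\\1\end{pmatrix}.
\]
So $\tr A^{-1}=0$ reads $d=-|\eta|^2/\tr P^{-1}$. It follows that
$C^{-1}\le|d|\le C$, and hence $|A|+|A^{-1}|\le C$.

Since $(2-\al)\frac{n-2}{n}=\al$, we have shown that
\[
r^2\Delta u\le Cr^\al\quad\text{and}\quad
|(D^2u)^{-1}|^{\frac{n-2}{n}}\le Cr^\al\quad\text{on }\p U .
\]
By Lemmas \ref{sub1}, \ref{sub2} and \ref{mp}, both inequalities hold throughout
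$U$ with a larger $C$. As $|D^2u|\le\Delta u$, this proves \eqref{c2}.

\subsection{Conclusion of the proof of Theorem \ref{ringthm}}
Fix $s$ and $\e$. Let $T$ be the set of $t\in[0,1]$ for which \eqref{ring} has a
solution in $C^\infty(\bar U_t)$. We identify $\bar U_t$ with $\bar U_0$ by the
diffeomorphism that is increasing and affine on each ray; it depends smoothly
on $t$. The function $(r^\al-\e^\al)/(2^\al-\e^\al)$ shows that $0\in T$.

The set $T$ is open. Indeed, the linearization of $\tr(D^2u)^{-1}$ at a solution
is $-L$, which maps the $C^{2,1/2}$ functions with zero boundary values
isomorphically onto $C^{0,1/2}$. For nearby $t$, the implicit function theorem
gives a nearby $C^{2,1/2}$ solution of $\tr(D^2u)^{-1}=0$ with the required
boundary values. Its Hessian has the same signature, so it lies in $\M$. By
Schauder theory this solution is smooth up to the boundary.

The set $T$ is closed. Indeed, by \eqref{c0}--\eqref{c2} the solutions for
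$t\in T$ are bounded in $C^1$, and their Hessians lie in one compact subset of
$\M$. Theorem \ref{EK} bounds them in every $C^m$, so we may pass to the limit.
Hence $T=[0,1]$. \qed

\section{Smooth solution in the punctured domain}\label{limit}

\begin{theorem}\label{limitthm}
For $0<s\le s_0$, problem \eqref{punctured} has a solution
$u^s\in C^\infty(\bar\Omega\setminus\{0\})\cap C^0(\bar\Omega)$ with
\begin{equation}\label{all}
C^{-1}r^\al\le u^s\le Cr^\al,\qquad |D^mu^s|\le C_mr^{\al-m}\quad(m\ge0).
\end{equation}
\end{theorem}

\begin{proof}
Let $u_\e$ be the solution of \eqref{ring} with $t=1$. For $2\e\le\rho\le1$,
consider $\rho^{-\al}u_\e(\rho x)$ on $\bar B_2\setminus B_{1/2}$. By
\eqref{c0}--\eqref{c2}, these functions are bounded in $C^1$ and their Hessians
lie in a compact subset of $\M$, uniformly in $\rho$, $s$ and $\e$. The interior
estimate of Theorem \ref{EK} bounds all their derivatives on $\p B_1$. Scaling
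back,
\[
|D^mu_\e|\le C_mr^{\al-m}\quad\text{for }2\e\le r\le1 .
\]
In particular, the boundary values of $u_\e$ on $\p(\Omega\setminus\bar B_1)$
are bounded in every $C^m$. The global estimate of Theorem \ref{EK} then extends
the last inequality to $\bar\Omega\setminus B_1$.

Along a sequence $\e\to0$, therefore, $u_\e$ converges in
$C^\infty_{\rm loc}(\bar\Omega\setminus\{0\})$ to a function $u^s$. By
\eqref{c2}, $D^2u^s\in\M$. The bounds \eqref{all} follow from \eqref{c0} and the
last display, and they show that $u^s$ extends continuously with $u^s(0)=0$.
\end{proof}

\section{Solvability of DPPD}\label{density}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Let $\theta(s)=\Theta(u^s,0)$. The limit defining it exists because the supremum
is monotone in $\rho$, and $C^{-1}\le\theta(s)\le C$ by \eqref{all}.

We claim that $\theta$ is continuous. Given $s,s'\in(0,s_0]$, put
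$k=1+2|s-s'|\max|\varphi|$. Since $1+s'\varphi\ge\frac12$, we have
$u^s\le ku^{s'}$ on $\p\Omega$. By \eqref{all} and comparison,
$u^s\le ku^{s'}+C\rho^\al$ in $\Omega\setminus B_\rho$. Letting $\rho\to0$ gives
$u^s\le ku^{s'}$, and so $\theta(s)\le k\theta(s')$. Exchanging $s$ and $s'$
proves the claim.

Thus $\theta(s)/s$ is continuous on $(0,s_0]$ and tends to infinity as $s\to0$.
Set $c_1=\theta(s_0)/s_0$. For $c\ge c_1$, choose $s$ with $\theta(s)/s=c$, and
let
\[
u=\frac{u^s-1}{s}.
\]
Then $u=\varphi$ on $\p\Omega$, $\Theta(u,0)=c$, and $D^2u\in\M$ in
$\bar\Omega\setminus\{0\}$. By Lemma \ref{algebra}, $u$ is admissible and
$F(D^2u)=\s_{n-1}(D^2u)=0$. Finally, $u-u(0)=c\,u^s/\theta(s)$, so
\eqref{mainest} follows from \eqref{all}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} Z. B\l ocki, \emph{The $C^{1,1}$ regularity of the pluricomplex
Green function}, Michigan Math. J. \textbf{47} (2000), 211--215.

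\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet
problem for nonlinear second order elliptic equations, III: Functions of the
eigenvalues of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On higher gradients of
harmonic functions}, Studia Math. \textbf{24} (1964), 211--226.

\bibitem{GMYZ} Z. Gao, X.-N. Ma, B. Yu and D. Zhang, \emph{$C^{1,1}$ regularity
global estimates for homogeneous complex Hessian equations on punctured
domains}, arXiv:2609.14692.

\bibitem{GMZ} Z. Gao, X.-N. Ma and D. Zhang, \emph{The Dirichlet problem of the
homogeneous $k$-Hessian equation in a punctured domain}, arXiv:2303.07976.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{The Dirichlet problem with
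prescribed interior singularities}, Adv. Math. \textbf{303} (2016), 1319--1357.

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean
curvature flow and singularities of mean convex surfaces}, Acta Math.
\textbf{183} (1999), 45--70.

\bibitem{Lab} D. A. Labutin, \emph{Potential estimates for a class of fully
nonlinear elliptic equations}, Duke Math. J. \textbf{111} (2002), 1--49.

\bibitem{Lem} L. Lempert, \emph{Solving the degenerate complex Monge--Amp\`ere
equation with one concentrated singularity}, Math. Ann. \textbf{263} (1983),
515--532.

\bibitem{SSY} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates for
minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{On the theory of harmonic functions
of several variables, I}, Acta Math. \textbf{103} (1960), 25--62.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of
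Math. \textbf{150} (1999), 579--604.

\bibitem{X} L. Xiao, \emph{Solving the Dirichlet problem with prescribed
density}, arXiv:2608.26398.

\bibitem{ZZZ} R. Zhang, N. Zhang and B. Zhu, \emph{Brunn--Minkowski inequalities
and rigidity for real $k$-Hessian capacity and its renormalized radius},
arXiv:2612.38374.

\bibitem{ZZ} W. Zhang and Q. Zhou, \emph{Regularity and convexity of solutions
to the homogeneous $k$-Hessian equation}, arXiv:2612.43400.

\end{thebibliography}
\end{document}
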